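\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\hP}{\widehat P}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Freud's conjecture for matrix weights]{Freud's conjecture for matrix valued orthogonal polynomials}
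\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a matrix version of Freud's conjecture on the recurrence coefficients of orthogonal polynomials with a fixed exponential weight on $\R$, for every exponent $\alpha>0$ and with a limit that need not be scalar. It applies to $e^{-V(x)}$ for every Hermitian matrix polynomial $V$ of even degree with positive definite leading coefficient, to matrix Pearson weights with scalar leading term, such as $e^{-v(x)}e^{xA}e^{xA^*}$ with arbitrary $A$, and to non-analytic weights. The proof uses the large degree limit of the ladder relations. We also show that the conjecture fails for an entire $2\times2$ weight with Gaussian eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Matrix valued orthogonal polynomials (MVOPs) go back to Krein, and their general theory is the spectral theory of block Jacobi matrices \cite{DPS}. For exponential weights on the real line, much of their algebraic structure is understood. They satisfy ladder relations \cite{DI,GIM}, and their recurrence coefficients solve non-Abelian versions of the Freud, or discrete string, equations \cite{BFM,CM}. Dea\~no, Eijsvoogel and Rom\'an \cite{DER} obtained these identities from one first order operator and its adjoint for the weights $e^{-v(x)}e^{xA}e^{xA^*}$. For quartic $v$ the outcome is a matrix discrete Painlev\'e I equation.

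In the scalar case, Freud \cite{Freud} used such equations to attack an asymptotic question. He conjectured that for the weight $|x|^\rho e^{-|x|^\alpha}$, with $\rho>-1$ and $\alpha>0$, the recurrence coefficients $a_n$ of the orthonormal polynomials satisfy
\begin{equation}\label{eq:gamma}
\lim_{n\to\infty}\frac{a_n}{n^{1/\alpha}}=\gamma_\alpha,\qquad
\gamma_\alpha=\left(\frac{\Gamma(\frac\alpha2)\Gamma(\frac\alpha2+1)}{\Gamma(\alpha+1)}\right)^{1/\alpha}.
\end{equation}
Magnus \cite{Magnus} proved the corresponding statement for $e^{-v}$ with $v$ a polynomial, and Lubinsky, Mhaskar and Saff \cite{LMS} proved the conjecture in full. Later refinements can be found in \cite{DKMVZ,LL}.

To our knowledge there is no general result of this kind for matrix weights. Limits of scaled recurrence coefficients are a hypothesis in the theorems on ratio asymptotics and zeros in \cite{DD,DDV}, and they have been found for explicit Hermite-type families, see for instance \cite{BCD}. The recent Riemann--Hilbert analyses concern a bounded interval \cite{DKR} or weights that vary with the degree. These are $e^{-nv(x)}M(x)$ with $v$ scalar and $M$ fixed \cite{DR,Lahiry}, and a $2\times2$ family with a spectral curve of genus zero \cite{Alves}. A fixed weight does not fit into this scheme, because after rescaling its matrix part depends on $n$ and can be exponentially ill conditioned.

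The purpose of this paper is to prove Freud's conjecture for a large class of fixed matrix weights, and to show that it does not hold for all of them. Let $W$ be an $N\times N$ weight on $\R$, with inner product $\langle P,Q\rangle=\int PWQ^*\,dx$. As in \cite{DER}, the monic MVOPs $P(x,n)$ have squared norms $\cH(n)$ and satisfy
\[
xP(x,n)=P(x,n+1)+B(n)P(x,n)+C(n)P(x,n-1).
\]
If $\kappa_n\cH(n)\kappa_n^*=I$, then the polynomials $\hP_n=\kappa_nP(\cdot,n)$ are orthonormal, and
\begin{equation}\label{eq:rec}
x\hP_n=\hA_{n+1}\hP_{n+1}+\hB_n\hP_n+\hA_n^*\hP_{n-1},\qquad \hA_n=\kappa_{n-1}\kappa_n^{-1}.
\end{equation}
Conjugation by $\kappa_n$ takes $B(n)$ to $\hB_n$ and $C(n)$ to $\hA_n^*\hA_n$. Each $\kappa_n$ is determined up to a unitary factor on the left, and we call a choice of these factors a normalization.

Our main result is Theorem \ref{thm:main}. In the case $W=e^{-V}$, where $V(x)=V_kx^k+\dots+V_0$ has Hermitian coefficients, $k$ is even and $V_k>0$, it states that in a suitable normalization
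\[
\lim_{n\to\infty}\frac{\hA_n}{n^{1/k}}=\gamma_k\,V_k^{-1/k},\qquad
\lim_{n\to\infty}\frac{\hB_n}{n^{1/k}}=0.
\]
The coefficients of $V$ need not commute. The theorem also covers all polynomial Pearson equations with scalar leading term, and so it gives the growth of the solutions of the string equations in \cite{DER} for all $v$ and $A$. It covers as well the weights $|x|^\rho e^{-|x|^\alpha}M(x)$, for any $\alpha>0$, under the condition $M^{-1/2}M'M^{-1/2}=o(|x|^{\alpha-1})$.

The paper is organized as follows. In Section \ref{sec:pre} we write the ladder relations as a linear system of size $2N$. In Section \ref{sec:weights} we define the class of weights, by requiring that a first order operator be nearly skew-symmetric, and we give the examples. In Section \ref{sec:growth} we find the exponential growth rates of the MVOPs, adapting the potential theory of Rakhmanov \cite{Rakhmanov} and of Mhaskar and Saff \cite{MS}.

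Section \ref{sec:freud} contains the main argument. The growth rates determine the eigenvalues of every limit of the linear system. These eigenvalues are interchanged by continuation across the real axis, and this determines the limit of the recurrence coefficients. Semiclassical analysis of such systems is familiar from the scalar case \cite{BI}. The passage to limits along subsequences and the final rigidity step are in the spirit of the theory of reflectionless Jacobi matrices \cite{CGR,Remling}, although we do not use those results.

In Section \ref{sec:counter} we show that for $W(x)=e^{xA}\diag(e^{-x^2},e^{-2x^2})e^{xA^*}$, where $A$ generates the rotations of the plane, the sequence $\hA_n/\sqrt n$ diverges in every normalization.

\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the Euclidean and operator norms, and $C$ for constants that may change from line to line. For a row vector $\xi$ and a row $p$ of polynomials we put
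\[
|\xi|_x^2=\xi W(x)\xi^*,\qquad \|p\|^2=\int|p(x)|_x^2\,dx.
\]
For matrix functions we put $X^\sharp(z)=X(\bar z)^*$. In size $2N$ we also use
\[
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad X^\dagger=J^{-1}X^\sharp J.
\]
Fix $n\ge1$, and for $z\notin\R$ define
\[
\Psi=\begin{pmatrix}\hP_n\\ \hA_n^*\hP_{n-1}\end{pmatrix},\qquad
\Phi(z)=\int\frac{\Psi(x)W(x)}{z-x}\,dx,\qquad Y=\begin{pmatrix}\Psi&\Phi\end{pmatrix}.
\]
Up to constant factors, $Y$ is the matrix of Fokas, Its and Kitaev \cite{FIK,GIM}. The Christoffel--Darboux formula, which follows from \eqref{eq:rec} by telescoping, reads
\begin{equation}\label{eq:CD}
\Psi(w)^*J\Psi(z)=(z-\bar w)\cK_n(w,z),\qquad \cK_n(w,z)=\sum_{i<n}\hP_i(w)^*\hP_i(z).
\end{equation}

\begin{lemma}\label{lem:Y}
We have $Y^\dagger=Y^{-1}$. As $z\to i\infty$,
\[
Y=\bigl(\diag(\kappa_n,(\kappa_n^*)^{-1})+O(z^{-1})\bigr)\diag(z^nI,z^{-n}I),\qquad Y'Y^{-1}=O(z^{-1}).
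\]
\end{lemma}
\begin{proof}
From \eqref{eq:CD} and $\int W(x)\cK_n(x,z)\,dx=I$ we get $\Psi^\sharp J\Psi=0$ and $\Phi^\sharp J\Psi=I$. In the same way,
\[
\Phi^\sharp J\Phi=\iint W(x)\cK_n(x,t)W(t)\Bigl(\frac1{z-t}-\frac1{z-x}\Bigr)dx\,dt=0.
\]
Hence $Y^\sharp JY=J$. The expansions follow from orthogonality.
\end{proof}

For an $N\times N$ function $F$ with finite moments, let
\[
\cC[F](z)=\int\frac{\Psi(x)F(x)\Psi(x)^*}{z-x}\,dx\;J.
\]
Formula \eqref{eq:ladder} below is a form of the ladder relations of Chen and Ismail \cite{CI} and of Dur\'an and Ismail \cite{DI}.

\begin{lemma}\label{lem:ladder}
Let $F=F_mx^m+\dots+F_0$ be a matrix polynomial. There is a matrix polynomial $\Lambda$ of degree at most $m$ such that
\begin{equation}\label{eq:mult}
\begin{aligned}
Y\diag(F,0)Y^{-1}&=\Lambda+\cC[FW],\\
Y\diag(0,F^\sharp)Y^{-1}&=\Lambda^\dagger-\cC[WF^*].
\end{aligned}
\end{equation}
The coefficient of $z^m$ in $\Lambda$ is $\diag(\kappa_nF_m\kappa_n^{-1},0)$, and the norm of each row of $\Lambda\Psi$ is at most that of the corresponding row of $\Psi F$.

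Let $\chi$ be a real polynomial such that $\chi W$ is locally absolutely continuous and $(\chi W)'$ has finite moments. Then there is a matrix polynomial $\widetilde\Lambda$ of degree less than $\deg\chi$ such that
\begin{equation}\label{eq:ladder}
\chi\,Y'Y^{-1}=\widetilde\Lambda-\cC[(\chi W)'-\chi'W].
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Y},
\[
Y\diag(F,0)Y^{-1}=\Psi F\Phi^\sharp J,\qquad Y'Y^{-1}=(\Psi'\Phi^\sharp-\Phi'\Psi^\sharp)J.
\]
Modulo polynomials, a polynomial factor can be moved inside a Cauchy integral. This gives the first identity in \eqref{eq:mult}, and the second follows by applying $\dagger$. Integration by parts shows that, modulo polynomials, $\chi\Phi'$ equals
\[
\int\frac{\chi\Psi'W+\Psi\bigl((\chi W)'-\chi'W\bigr)}{z-x}\,dx,
\]
which gives \eqref{eq:ladder}. The degrees and the leading coefficient are read off as $z\to i\infty$. Finally, \eqref{eq:CD} shows that
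\[
(\Lambda\Psi)(z)=(\Psi F)(z)-\int(\Psi FW)(x)\cK_n(x,z)\,dx,
\]
and this is the component of $\Psi F$ orthogonal to the polynomials of degree less than $n$.
\end{proof}

Taking $F=I$ in \eqref{eq:mult}, we obtain the involution
\begin{equation}\label{eq:G}
G_n:=Y\sigma Y^{-1}=\sigma+2\,\cC[W].
\end{equation}

The next lemma allows us to read off eigenvalues from growth rates.

\begin{lemma}\label{lem:WKB}
Let $\ell_n\to\infty$, and let $\mathcal B_n\to\mathcal B$ be holomorphic matrix functions converging uniformly near $z_0$. Suppose that $\psi_n'=\ell_n\mathcal B_n\psi_n$ and $\psi_n(z_0)\to\psi_0\ne0$, where $\mathcal B(z_0)\psi_0=\lambda\psi_0$. If $|\psi_n|\le e^{o(\ell_n)}$ near $z_0$, then $\lambda=0$.
\end{lemma}
\begin{proof}
Otherwise, choose $|\theta|=1$ and $0<\delta<\theta\lambda$ such that $X=\theta\mathcal B(z_0)-\delta$ has no eigenvalue on the imaginary axis. For such a matrix there is a Hermitian $S$ with $X^*S+SX>0$, see \cite{OS}. Applying this inequality to $\psi_0$ gives $\psi_0^*S\psi_0>0$. On a short segment $z=z_0+t\theta$, and for large $n$, we have
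\[
\frac{d}{dt}\,\psi_n^*S\psi_n\ge2\delta\ell_n\,\psi_n^*S\psi_n.
\]
So $\psi_n$ grows exponentially in $\ell_n$, a contradiction.
\end{proof}

\section{Freud weights}\label{sec:weights}

Let $\alpha>0$, and let $q\ge0$ be an even continuous function with $q(tx)/q(x)\to t^\alpha$ as $x\to\infty$, for every $t>0$. Choose $r_n\to\infty$ with $q(r_n)\sim n$. The main case is $q=|x|^\alpha$ and $r_n=n^{1/\alpha}$. In general the following facts hold \cite[\S1.5]{BGT}. The sequence $r_n$ is regularly varying with index $1/\alpha$, and $\int_1^xq(t)\,dt/t\sim q(x)/\alpha$. Moreover $q(r_ny)/n\to|y|^\alpha$ locally uniformly, and for large $n$
\begin{equation}\label{eq:Potter}
\tfrac12|y|^{\alpha/2}\le q(r_ny)/n\le2|y|^{\alpha+1},\qquad|y|\ge1.
\end{equation}

Let $H$ be a constant matrix with distinct eigenvalues $h_1,\dots,h_s$, and assume that $c_j:=\re h_j>0$ for all $j$. If $K(x)=Hx^d+\cdots$ is a matrix polynomial, we denote by $E_j(x)$ the spectral projection of $x^{-d}K(x)$ for the eigenvalues near $h_j$. It is holomorphic in a neighborhood of $x=\infty$.

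\begin{definition}\label{def:freud}
Let $W\ge0$ be locally integrable on $\R$ and positive definite for large $|x|$. We call $W$ a \emph{Freud weight with leading term $qH$} if there are a monic real polynomial $\chi$ of degree $d+1\ge1$, and matrix polynomials $K(x)=Hx^d+\cdots$ and $U(x)=o(|x|^dq(x))$, with the following properties.
\begin{enumerate}[(F1)]
\item The function $\chi W$ is locally absolutely continuous, and
\[
(\chi W)'=\bigl(U-\tfrac\alpha2qK\bigr)W+W\bigl(U-\tfrac\alpha2qK\bigr)^*+R,\qquad-\varrho W\le R\le\varrho W,
\]
where $\varrho$ is locally bounded and $\varrho(x)=o(|x|^dq(x))$ as $|x|\to\infty$.
\item We have $KWK^*\le C(1+x^2)^d\,W$ on $\R$.
\item We have $\chi E_j'=[U,E_j]$ near infinity, for every $j$.
\end{enumerate}
\end{definition}

Condition (F1) says that the operator $p\mapsto\chi p'+p(U-\frac\alpha2qK)$ is skew-symmetric up to a small error. It replaces the relation $\mathcal D+\mathcal D^\dagger=v'$ of \cite{DER}. If $K$ is scalar, then (F2) and (F3) hold trivially.

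\begin{example}\label{ex:slow}
Let $\rho>-1$ and
\[
W(x)=|x|^\rho e^{-|x|^\alpha H/2}M(x)\,e^{-|x|^\alpha H^*/2},
\]
where $M>0$ is locally Lipschitz and $M^{-1/2}M'M^{-1/2}=o(|x|^{\alpha-1})$. Assume that $HMH^*\le CM$, which is automatic if $H$ is scalar or if $M^{\pm1}$ are bounded. Then the definition holds with $q=|x|^\alpha$, $\chi=x$, $K=H$ and $U=0$.
\end{example}

\begin{example}\label{ex:Pearson}
Let $W>0$ solve the Pearson equation $W'=\cU W+W\cU^*$. Assume that $\cU$ is rational with no real poles, and that $\cU=-\frac k2x^{k-1}I+O(x^{k-2})$ with $k\ge2$ even. Choose $\chi$ so that $\chi\cU$ is a polynomial. Then the definition holds with $q=x^k$, $K=x^dI$, $U=\chi\cU+\frac k2x^{d+k}I$ and $R=\chi'W$. The weights of \cite{DER} correspond to $\cU=A-\frac12v'$.
\end{example}

\begin{example}\label{ex:V}
Let $W=e^{-V}$, where $V=V_kx^k+\cdots$ has Hermitian coefficients, $k\ge2$ is even and $V_k>0$. Write the spectral decomposition as $V=\sum\lambda_l\mathsf P_l$. By Rellich's theorem \cite[\S II.6]{Kato}, the $\lambda_l$ and $\mathsf P_l$ are analytic on $\R$, and the $x^{-k}\lambda_l$ and $\mathsf P_l$ are analytic at infinity. The function
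\[
\cU=\sum_l\bigl(\mathsf P_l'\mathsf P_l-\tfrac12\lambda_l'\mathsf P_l\bigr)=-\tfrac k2V_kx^{k-1}+O(x^{k-2})
\]
is algebraic and single valued, hence rational. The sum $\sum\mathsf P_l'\mathsf P_l$ is skew-Hermitian on $\R$, and $[\cU,\mathsf P_l]=\mathsf P_l'$. It follows that $W'=\cU W+W\cU^*$.

Choose $\chi$ with $d\ge k$ such that $\chi\cU$ is a polynomial, and put
\[
q=x^k,\qquad K=x^{d-k}V,\qquad U=\chi\cU+\tfrac k2x^dV.
\]
Then (F1) holds with $R=\chi'W$. Condition (F2) holds because $K$ commutes with $W$, and (F3) holds because each $E_j$ is a sum of some of the $\mathsf P_l$. So $W$ is a Freud weight with $H=V_k$.
\end{example}

From now until the end of Section \ref{sec:freud}, $W$ is a Freud weight. We fix scalar polynomials $f_j$ such that $f_j-\delta_{jl}$ vanishes to order $N$ at each $h_l$. The resolvent formula gives the following fact.

\begin{remark}\label{rem:proj}
Consider a bounded sequence of $N\times N$ matrices $X_i$ whose characteristic polynomials tend to that of $H$. Then the spectral projection of $X_i$ for the eigenvalues near $h_j$ is bounded, and it differs from $f_j(X_i)$ by $o(1)$.
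\end{remark}

\begin{lemma}\label{lem:size}
As $x\to\pm\infty$, uniformly in the row vector $\xi$,
\begin{gather}
|\xi E_j(x)|_x\le C|\xi|_x,\qquad\bigl|\xi\bigl(E_j(x)-f_j(x^{-d}K(x))\bigr)\bigr|_x=o(|\xi|_x),\label{eq:size1}\\
|\xi E_j(x)|_x=|\xi E_j(x)|\,e^{-(c_j/2+o(1))q(x)}.\label{eq:size2}
\end{gather}
In particular, $W$ has finite moments.
\end{lemma}
\begin{proof}
By (F2), the matrix $x^{-d}W^{-1/2}KW^{1/2}$ is bounded for large $|x|$. So \eqref{eq:size1} follows from Remark \ref{rem:proj}.

On a half-line $\pm x\ge x_*$, let $T$ be an invertible solution of $\chi T'=(U-\frac\alpha2qK)T$, and write $W=TMT^*$. By (F1), $M'$ lies between $-o(q/|x|)M$ and $o(q/|x|)M$. Hence $e^{-o(q)}I\le M\le e^{o(q)}I$, and $|\xi|_x=|\xi T|e^{o(q)}$.

By (F3), $T(x)$ maps a fixed subspace onto the column space of $E_j(x)$. Also,
\[
T'=-\frac{\alpha q}{2x}\bigl(H+o(1)\bigr)T.
\]
We may choose a norm in which the nilpotent part of $H$ is as small as we wish. So all singular values of $T(x)$ on that subspace are $e^{-(c_j/2+o(1))q}$, which gives \eqref{eq:size2}.
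\end{proof}

\section{Growth of the orthogonal polynomials}\label{sec:growth}

In this section and the next, we rescale the variable for each $n$ and work with the weight $W_n(y)=r_nW(r_ny)$. Its orthonormal polynomials are $\hP_i(r_ny)$, with recurrence coefficients $\hA_i/r_n$ and $\hB_i/r_n$. The objects of Section \ref{sec:pre} now refer to $W_n$, and $E_{j,n}(z)=E_j(r_nz)$.

Let $\mathfrak g(z)=\log|z+\sqrt{z^2-1}|$ be the Green function of the complement of $[-1,1]$. We put
\begin{equation}\label{eq:u}
b_j=2\gamma_\alpha c_j^{-1/\alpha},\qquad u_j(z)=\int_0^1\mathfrak g\bigl(t^{-1/\alpha}z/b_j\bigr)\,dt.
\end{equation}
The function $u_j$ is continuous and subharmonic, and $u_j(z)-\log|z|$ is bounded near infinity. Off $[-b_j,b_j]$ it is harmonic and positive. Up to a constant, it is the logarithmic potential of the Ullman distribution on this interval.

For real $y$, the integral in \eqref{eq:u} taken over $(0,\infty)$ equals
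\[
(|y|/b_j)^\alpha\int_0^\infty(\cosh t)^{-\alpha}dt=(|y|/b_j)^\alpha\,2^{\alpha-1}\gamma_\alpha^\alpha=\tfrac12c_j|y|^\alpha.
\]
Consequently,
\begin{equation}\label{eq:EL}
u_j(y)=\tfrac12c_j|y|^\alpha\ \text{ for }|y|\le b_j,\qquad u_j(y)<\tfrac12c_j|y|^\alpha\ \text{ for }|y|>b_j.
\end{equation}

\begin{proposition}\label{prop:growth}
Fix $l\ge0$. The following hold as $n\to\infty$, uniformly for rows $p$ of degree at most $n+l$ with $\|p\|\le1$.
\begin{enumerate}[\rm(a)]
\item We have $|p(z)|\le e^{Cn}(1+|z|)^{n+l}$ for $z\in\C$.
\item For all $\epsilon>0$ and $\nu\ge0$, we have $\int_{|y|>b_j+\epsilon}|y|^\nu\,|pE_{j,n}|_y^2\,dy\to0$.
\item If $\eta$ is a column vector with $E_{j,n}(z)\eta=\eta$, then
\[
|\Psi(z)\eta|=e^{nu_j(z)+o(n)}|\eta|,
\]
locally uniformly for $z\in\C\setminus\R$.
\end{enumerate}
Moreover, $|\hA_i|+|\hB_i|\le Cr_n$ for $i\le n+l$.
\end{proposition}
\begin{proof}
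By Lemma \ref{lem:size}, $W_n\ge e^{-Cn}I$ on $[1,2]$. Expanding $p$ in Legendre polynomials on that interval gives (a).

Next we prove that, uniformly on compact subsets of $\overline\C\setminus[-b_j,b_j]$,
\begin{equation}\label{eq:BW}
\psi:=\log|pE_{j,n}|-(n+l)u_j\le o(n).
\end{equation}
Fix $\delta,\epsilon>0$. For large $n$, the function $\psi$ is subharmonic in the complement in $\overline\C$ of $[-b_j,b_j]\cup\{|z|\le\delta\}$. By (a), $\psi\le Cn$ on the boundary, with $C$ independent of $\delta$. By Lemma \ref{lem:size} and \eqref{eq:EL},
\[
\int_{\delta\le|y|\le b_j}e^{2\psi}\,dy\le e^{o(n)}.
\]
So $\psi\le\epsilon n$ on the boundary, except on the circle $|z|=\delta$ and on a subset of the interval of length at most $e^{-\epsilon n}$. The harmonic measure of this exceptional set tends to zero as $n\to\infty$ and then $\delta\to0$. This proves \eqref{eq:BW}.

Part (b) follows from \eqref{eq:BW}, \eqref{eq:size2}, \eqref{eq:EL} and \eqref{eq:Potter}. Summing over $j$, we get $\|yp\|\le C\|p\|$, and hence the bound on the recurrence coefficients. Together with \eqref{eq:CD}, this bound yields
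\[
2|\im z|\,\cK_n(z,z)\le\Psi(z)^*\Psi(z)\le C\,\cK_{n+1}(z,z).
\]
Now $\eta^*\cK_n(z,z)\eta$ is the maximum of $|p(z)\eta|^2/\|p\|^2$ over rows of degree less than $n$. So \eqref{eq:BW} gives the upper bound in (c).

For the lower bound, take scalar polynomials $\varphi_n$ of degree $n-1$ whose zeros lie in $[-b_j,b_j]$ and are asymptotically distributed according to $\frac1{2\pi}\Delta u_j$. Normalize them so that $\frac1n\log|\varphi_n|\to u_j$ off the interval. Since $u_j$ is continuous, the principle of descent gives $|\varphi_n|\le e^{nu_j+o(n)}$ on compact sets. Also, $|\varphi_n(z)|\le C^n(1+|z|)^n$ on $\C$.

Let $|\eta|=1$, and let $p$ be the polynomial part at infinity of $\varphi_n\eta^*E_{j,n}$. Choose $x_*$ such that $E_j$ is holomorphic for $|x|\ge x_*$. Since $u_j(0)=0$, we have $|\varphi_n|\le e^{o(n)}$ for $|z|\le2x_*/r_n$. Cauchy's formula then gives
\[
|p-\varphi_n\eta^*E_{j,n}|\le e^{o(n)}\ \text{ for }|z|\ge2x_*/r_n,\qquad|p|\le e^{o(n)}\ \text{ for }|z|\le2x_*/r_n.
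\]
As $W$ is integrable, \eqref{eq:size2}, \eqref{eq:EL} and \eqref{eq:Potter} imply that $\|p\|\le e^{o(n)}$. At the given point $z$ we have $u_j(z)>0$, so $|p(z)\eta|=e^{nu_j(z)+o(n)}$. This completes the proof of (c).
\end{proof}

\section{Asymptotics of the recurrence coefficients}\label{sec:freud}

\subsection{Limits along subsequences}
Let $d\Sigma_n=\Psi W_n\Psi^*\,dy$. By Proposition \ref{prop:growth}, every sequence of degrees has a subsequence along which
\[
\hA_{n+i}/r_n\to\mathsf A_i,\qquad\hB_{n+i}/r_n\to\mathsf B_i\quad(i\in\mathbb Z),\qquad\Sigma_n\to\Sigma.
\]
Here $\Sigma$ has compact support, and the measures converge weakly and with all their moments. We call such a sequence \emph{convergent}, and we pass to further subsequences without comment. By \eqref{eq:G},
\begin{equation}\label{eq:Glim}
G_n\to G=\sigma+2\int\frac{d\Sigma(y)}{z-y}\,J,\qquad G^2=I.
\end{equation}

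\begin{lemma}\label{lem:Gram}
Let $l\ge0$. The matrices $\mathsf A_i$ with $|i|\le l$ are all invertible if and only if $\int\xi\,d\Sigma\,\xi^*>0$ for every nonzero row $\xi$ of $2N$ polynomials of degree at most $l$.
\end{lemma}
\begin{proof}
List the two blocks of $\Psi$, then those of $y\Psi$, and so on up to $y^l\Psi$. Expand them in the orthonormal polynomials of degrees $n,n-1,n+1,n-2,\dots,n-l-1$, in this order. The matrix of this expansion is square and block triangular. Its diagonal blocks tend to $\mathsf A_1\cdots\mathsf A_i$ and $\mathsf A_0^*\cdots\mathsf A_{-i}^*$, for $0\le i\le l$. The claim follows by taking Gram matrices.
\end{proof}

Choose $m\ge d$ such that each $F_j(x)=x^mf_j(x^{-d}K(x))$ is a polynomial, and let $D=\max(m,\deg U)$. We call a convergent sequence \emph{nondegenerate} if $\mathsf A_i$ is invertible for $|i|\le D$. We first study such sequences, and then we show that there are no others.

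The rescaled data are
\[
\chi_n=\frac{\chi(r_nz)}{r_n^{d+1}},\quad K_n=\frac{K(r_nz)}{r_n^{d}},\quad U_n=\frac{U(r_nz)}{nr_n^{d}},\quad F_{j,n}=\frac{F_j(r_nz)}{r_n^{m}}.
\]
Note that $\chi_n\to z^{d+1}$, $K_n\to Hz^d$ and $U_n\to0$. We define
\[
\cN_n=Y\diag(K_n,-K_n^\sharp)Y^{-1},\qquad
\Pi_{j,n}^+=Y\diag(E_{j,n},0)Y^{-1},\qquad\Pi_{j,n}^-=(\Pi_{j,n}^+)^\dagger.
\]
The $\Pi_{j,n}^\pm$ are complementary projections, and $\sum_j(\Pi_{j,n}^+-\Pi_{j,n}^-)=G_n$. Below, convergence of functions is locally uniform off the real axis.

\begin{lemma}\label{lem:limits}
Along a nondegenerate sequence, the following hold.
\begin{enumerate}[\rm(a)]
\item The measures $\Psi(K_nW_n+W_nK_n^*)\Psi^*dy$ converge to a measure $\Theta$, and
\[
\cN_n\to\Lambda_0+\int\frac{d\Theta(y)}{z-y}\,J,
\]
where $\Lambda_0$ is a polynomial.
\item The projections $\Pi_{j,n}^\pm$ converge to limits $\Pi_j^\pm$. Their difference $\mathsf G_j=\Pi_j^+-\Pi_j^-$ satisfies
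\begin{equation}\label{eq:Gj}
z^m\mathsf G_j(z)=\Lambda_j(z)+\int\frac{d\Theta_j(y)}{z-y}\,J.
\end{equation}
Here $\Lambda_j$ is a polynomial of degree at most $m$, and $\Theta_j$ is a measure on $[-b_j,b_j]$ with $|d\Theta_j|\le C|y|^m\,d\tr\Sigma$.
\item The limit $\mathsf E_j=\lim\kappa_nE_j(\infty)\kappa_n^{-1}$ exists, and $\mathsf G_j(\infty)=\diag(\mathsf E_j,-\mathsf E_j^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be $K_n$ or $F_{j,n}$, and let $l$ be $d$ or $m$, respectively. By (F2),
\[
FW_nF^*\le C(r_n^{-2}+y^2)^l\,W_n.
\]
So the rows of $\Psi F$ have bounded norm, and the measure $\Psi FW_n\Psi^*dy$ is dominated by $C(r_n^{-2}+y^2)^{l/2}\,d\tr\Sigma_n$. By Lemma \ref{lem:ladder}, the polynomial $\Lambda$ in \eqref{eq:mult} has $\int\Lambda\,d\Sigma_n\Lambda^*$ bounded. By Lemma \ref{lem:Gram}, its coefficients are bounded. We can therefore pass to the limit in \eqref{eq:mult}. For $F=K_n$ this gives (a).

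Now apply Remark \ref{rem:proj} to the restriction of $z^{-d}\cN_n$ to the range of $\Psi$. The projection $\frac12(I+G_n)$ onto this range is bounded, so
\[
\Pi_{j,n}^+=z^{-m}\,Y\diag(F_{j,n},0)Y^{-1}+o(1).
\]
This gives (b) and (c), apart from the support of $\Theta_j$. By \eqref{eq:size1}, away from $y=0$ we may replace $F_{j,n}$ by $y^mE_{j,n}$ in the measures that define $\Theta_j$. The claim on the support then follows from Proposition \ref{prop:growth}(b).
\end{proof}

\subsection{The limit of the ladder relation}
Let $\phi(z)=\frac\alpha2(\pm z)^\alpha$ for $\pm\re z>0$, so that $\phi(y)=\frac\alpha2|y|^\alpha$ on $\R$. Let $g_j'=2\,\partial u_j/\partial z$, and define
\[
\omega_j=zg_j'-c_j\phi,\qquad\lambda_j^\pm=z^d\bigl(\pm\omega_j-i\,(\im h_j)\,\phi\bigr).
\]
These functions are holomorphic in each open quadrant. By \eqref{eq:EL} and the reflection principle, $\omega_j$ continues analytically across $(0,b_j)$ and $(-b_j,0)$, and the continuation is $-\omega_j$. So $\lambda_j^+$ and $\lambda_j^-$ are interchanged across these intervals. For $|y|>b_j$ there is no jump.

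At infinity we have $\lambda_j^+\sim-h_jz^d\phi$ and $\lambda_j^-\sim\bar h_jz^d\phi$. Hence the $2s$ functions $\lambda_j^\pm$ are distinct in every quadrant.

\begin{proposition}\label{prop:lax}
Along a nondegenerate sequence there is a matrix function $\cL$, holomorphic in the half-planes $\pm\re z>0$, with the following property. Off the real axis, $\cL$ commutes with each $\Pi_j^\pm$, and $\lambda_j^\pm$ is its only eigenvalue on the range of $\Pi_j^\pm$.
\end{proposition}
\begin{proof}
Put $X_n=U_n-\phi K_n$ and
\[
\cM_n=\tfrac1n\chi_nY'Y^{-1}+Y\diag(U_n,-U_n^\sharp)Y^{-1},\qquad\cL_n=\cM_n-\phi\,\cN_n.
\]
Then $\cL_n^\dagger=-\cL_n$. Condition (F3) gives $\frac1n\chi_nE_{j,n}'=[X_n,E_{j,n}]$, and therefore
\begin{equation}\label{eq:comm}
\tfrac1n\chi_n(\Pi_{j,n}^\pm)'=[\cL_n,\Pi_{j,n}^\pm].
\end{equation}
By Lemma \ref{lem:ladder} and (F1),
\[
\cM_n=\Lambda^{(n)}+\cC\Bigl[\frac{\alpha\,q(r_ny)}{2n}\,(K_nW_n+W_nK_n^*)\Bigr]+o(1),
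\]
where $\Lambda^{(n)}$ is a polynomial of degree at most $D$. The term $o(1)$ comes from $R$ and $\chi'W$, which are dominated by $(C_\epsilon+\epsilon|x|^dq)W$ for every $\epsilon>0$.

We do not yet know that $\Lambda^{(n)}$ is bounded. Let $t_n$ be the maximum of $1$ and the norm of its coefficients. We may assume that $\Lambda^{(n)}/t_n\to\Lambda$ and $1/t_n\to\tau\in[0,1]$. By Lemma \ref{lem:limits}(a),
\[
\frac{\cL_n}{t_n}\to\cL_\infty=\Lambda-\tau\phi\Lambda_0+\tau\int\frac{\phi(y)-\phi(z)}{z-y}\,d\Theta(y)\,J.
\]
The right hand side is holomorphic in each half-plane $\pm\re z>0$. By \eqref{eq:comm}, it commutes with the $\Pi_j^\pm$.

We now find its eigenvalues. Let $z_0$ lie in an open quadrant, and let $\psi_0$ be an eigenvector of $\cL_\infty(z_0)$ in the range of $\Pi_j^+(z_0)$. Write $\Pi_{j,n}^+(z_0)\psi_0=\Psi(z_0)\eta_n$, where $E_{j,n}(z_0)\eta_n=\eta_n$. Near $z_0$, solve
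\[
\tfrac1n\chi_nT'=X_nT,\qquad T(z_0)=I.
\]
Then $\psi=\Psi T\eta_n$ solves $\frac1n\chi_n\psi'=\cL_n\psi$, and $T(z)\eta_n$ lies in the column space of $E_{j,n}(z)$. Since $X_n/\chi_n\to-\phi H/z$, the argument of Lemma \ref{lem:size} gives
\[
|T(z)\eta_n|=|\eta_n|\exp\Bigl(-n\re\int_{z_0}^zh_j\phi(w)\,\frac{dw}{w}+o(n)\Bigr).
\]
We apply Proposition \ref{prop:growth}(c) at $z$ and at $z_0$, and we use $\lambda_j^+=z^{d+1}(g_j'-h_j\phi/z)$. The result is
\[
\Bigl|\psi(z)\exp\Bigl(-n\int_{z_0}^z\lambda_j^+(w)\,\frac{dw}{w^{d+1}}\Bigr)\Bigr|\le e^{o(n)}.
\]
Lemma \ref{lem:WKB}, with $\ell_n=nt_n$, shows that the eigenvalue of $\psi_0$ is $\tau\lambda_j^+(z_0)$. Since $\cL_\infty^\dagger=-\cL_\infty$, the only eigenvalue on the range of $\Pi_j^-$ is $\tau\lambda_j^-$.

It remains to prove that $\tau>0$, for then we can take $\cL=\cL_\infty/\tau$. Suppose that $\tau=0$. Then $\cL_\infty=\Lambda$ is a nonzero polynomial with nilpotent values. It commutes with $G$, so \eqref{eq:Glim} gives $\Lambda\,d\Sigma\,J=d\Sigma\,J\Lambda$. As $\Lambda^\dagger=-\Lambda$, this means that $\Lambda\,d\Sigma=-d\Sigma\,\Lambda^*$. Hence
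\[
\Lambda^l\,d\Sigma\,(\Lambda^l)^*=(-1)^l\Lambda^{2l}\,d\Sigma,\qquad l\ge1.
\]
Since $\Sigma\ge0$, the equality $\Lambda^{2l}d\Sigma=0$ implies $\Lambda^ld\Sigma=0$. By nilpotency we arrive at $\Lambda\,d\Sigma=0$, which contradicts Lemma \ref{lem:Gram}.
\end{proof}

\begin{proposition}\label{prop:rigid}
Along a nondegenerate sequence,
\begin{equation}\label{eq:rigid}
\mathsf B_0=0,\qquad\mathsf A_0^*\mathsf A_0=\sum_j\frac{b_j^2}{4}\,\mathsf E_j.
\end{equation}
Moreover, $\Sigma$ has no atom at the origin, and $\mathsf A_i$ is invertible for every $i\in\mathbb Z$.
\end{proposition}
\begin{proof}
Let $Z\subset\R$ consist of $0$, the points $\pm b_l$, and the points where two of the $\lambda_l^\pm$ have the same boundary value from above. These functions are distinct and continue analytically across $\R\setminus\{0,\pm b_1,\dots,\pm b_s\}$. So $Z$ is closed and countable.

Near a real point $y\notin Z$, the spectral projections of $\cL$ are holomorphic. If $|y|<b_j$, the eigenvalues $\lambda_j^\pm$ are interchanged across the axis, and hence so are the projections $\Pi_j^\pm$. Therefore
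\begin{equation}\label{eq:odd}
\mathsf G_j(y+i0)=-\mathsf G_j(y-i0),\qquad y\in(-b_j,b_j)\setminus Z.
\end{equation}
By \eqref{eq:Gj} and \eqref{eq:odd}, the function $f(z)=\sqrt{z^2-b_j^2}\;\mathsf G_j(z)$ is holomorphic outside $Z\cap[-b_j,b_j]$.

We claim that $f$ is entire. If not, its singularities form a nonempty closed countable set, which has an isolated point $y_0$. By \eqref{eq:Gj} we have $|f|\le C|\im z|^{-m-1}$ near $y_0$. Subharmonicity of $\log|f|$ then gives $|f|\le C|z-y_0|^{-m-1}$, so $y_0$ is a pole. On the other hand, \eqref{eq:odd} says that $2\mathsf G_j(y+i0)$ is the jump of $\mathsf G_j$. By Lemma \ref{lem:limits}(b), this jump is bounded by a multiple of the density of $\tr\Sigma$, so it is integrable on $(-b_j,b_j)$. This rules out a pole, and the claim follows.

Since $f=O(z)$ at infinity, we conclude that
\[
\mathsf G_j(z)=\frac{z\diag(\mathsf E_j,-\mathsf E_j^*)+S_j}{\sqrt{z^2-b_j^2}},
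\]
with $S_j$ constant. We compare the coefficients of $z^{-2}$ in $G=\sum_j\mathsf G_j$, using \eqref{eq:Glim}:
\[
2\int y\,d\Sigma(y)\,J=\sum_j\frac{b_j^2}2\diag(\mathsf E_j,-\mathsf E_j^*).
\]
The first block row of $\int y\,d\Sigma$ is $(\mathsf B_0,\ \mathsf A_0^*\mathsf A_0)$, and \eqref{eq:rigid} follows.

Near $y=0$, the function $G$ has analytic boundary values with $G(y+i0)=-G(y-i0)$. They are invertible because $G^2=I$. So $\Sigma$ has an invertible density there, and no atom. By Lemma \ref{lem:Gram}, every $\mathsf A_i$ is invertible.
\end{proof}

\subsection{Freud's conjecture}
Let $\mathsf a$ be the diagonal matrix with entries $\gamma_\alpha(\re h)^{-1/\alpha}$, where $h$ runs through the eigenvalues of $H$, repeated according to algebraic multiplicity.

\begin{theorem}\label{thm:main}
Let $W$ be a Freud weight with leading term $qH$, and let $q(r_n)\sim n$. Then there is a normalization in which
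\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{\hA_n}{r_n}=\mathsf a,\qquad\lim_{n\to\infty}\frac{\hB_n}{r_n}=0.
\end{equation}
In particular, the eigenvalues of $C(n)/r_n^2$ tend to those of $\mathsf a^2$, and the eigenvalues of $B(n)/r_n$ tend to zero.
\end{theorem}
\begin{proof}
We first show that a nondegenerate sequence exists. Proposition \ref{prop:growth}(a) gives $|\kappa_n|r_n^n\le e^{Cn}$. Since $\hA_1\cdots\hA_n=\kappa_0\kappa_n^{-1}$, we obtain
\[
\prod_{i=1}^n|\det(\hA_i/r_n)|\ge e^{-Cn}.
\]
Each matrix $\hA_i/r_n$ in this product is bounded. So among the indices in $[n/2,n]$ there are $2D+1$ consecutive ones for which the determinants are bounded below, by a constant independent of $n$. In this range $r_i$ is comparable to $r_n$. Hence the midpoints of these blocks contain a nondegenerate sequence.

By Proposition \ref{prop:rigid}, a nondegenerate sequence remains nondegenerate when all its terms are shifted by a fixed integer. So, by \eqref{eq:rigid}, along any nondegenerate sequence each $\mathsf A_i$ has the same singular values as $\mathsf a$. Let $\mathcal S$ be the set of $n$ such that
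\[
|\hA_{n+i}^{-1}|\le2|\mathsf a^{-1}|/r_n\qquad\text{for }|i|\le D.
\]
What we have just proved shows that $\mathcal S$ is infinite. It also shows that no infinite sequence in $\mathcal S$ can have $n+1\notin\mathcal S$ for all its terms. Thus $\mathcal S$ contains all large $n$, and every convergent sequence is nondegenerate.

It follows from \eqref{eq:rigid} that, in any normalization,
\[
\frac{\hB_n}{r_n}\to0,\qquad\frac{\hA_n^*\hA_n}{r_n^2}-\mathsf C_n\to0,\qquad\text{where }\ \mathsf C_n=\sum_j\frac{b_j^2}4\,\kappa_nE_j(\infty)\kappa_n^{-1}.
\]
Choose the normalization so that $\hA_n^*\hA_n$ is diagonal, with its entries in the same order as those of $\mathsf a$. Then $\mathsf C_n\to\mathsf a^2$. Since $\hA_n\mathsf C_n=\mathsf C_{n-1}\hA_n$, every limit point of $\hA_n/r_n$ commutes with $\mathsf a$. So $\hA_n/r_n=O_n\mathsf a+o(1)$, with unitary matrices $O_n$ that commute with $\mathsf a$. Replacing $\hP_n$ by $O_1\cdots O_n\hP_n$ gives \eqref{eq:main}.
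\end{proof}

\begin{example}
For $N=1$ and $H=M=1$ in Example \ref{ex:slow}, we recover \eqref{eq:gamma}. For Example \ref{ex:V} we obtain the limit $\gamma_kV_k^{-1/k}$ stated in the introduction, after conjugation by a constant unitary matrix.

For $W=e^{-v(x)}e^{xA}e^{xA^*}$, with $v$ monic of even degree $k$ and $A$ arbitrary, we get $n^{-1/k}\hA_n\to\gamma_kI$. If $v=x^4+tx^2$, then $B(n)$ and $C(n)$ solve the matrix discrete Painlev\'e I equation of \cite{DER}. All eigenvalues of $C(n)$ are then asymptotic to $\sqrt{n/12}$, and those of $B(n)$ are $o(n^{1/4})$.
\end{example}

The conclusion is stable under perturbations that have no smoothness at all.

\begin{corollary}
Let $W$ be a Freud weight, and let $\widetilde W$ be measurable with $C^{-1}W\le\widetilde W\le CW$. If $W^{-1/2}\widetilde WW^{-1/2}\to I$ as $|x|\to\infty$, then \eqref{eq:main} also holds for $\widetilde W$.
\end{corollary}
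\begin{proof}
We use the original variable $x$. No limit measure $\Sigma$ has an atom at the origin, so $\int_{-a}^a\hP_nW\hP_n^*\,dx\to0$ for every fixed $a$. By the Cauchy--Schwarz inequality,
\[
\int\hP_n(\widetilde W-W)p^*\,dx=o(\|p\|),
\]
uniformly in $p$. Hence, for the weight $\widetilde W$, the rows of $\hP_n$ are asymptotically orthonormal, and their projections onto the polynomials of lower degree tend to zero. So the orthonormal polynomials of $\widetilde W$ can be chosen to differ from $\hP_n$ by $o(1)$ in norm. Since $\|xp\|\le Cr_n\|p\|$ for $\deg p\le n$, the recurrence coefficients of the two weights differ by $o(r_n)$.
\end{proof}

\begin{remark}
The proof gives no rate of convergence. It also leaves open the case of a general Pearson equation whose leading term is not scalar, since there a polynomial $K$ satisfying (F2) and (F3) is not available in general.
\end{remark}

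\section{A Hermite-type weight without a limit}\label{sec:counter}

For a Freud weight, the directions with different rates of decay settle down at infinity. We now show that Theorem \ref{thm:main} can fail if they keep turning. Let
\begin{equation}\label{eq:counter}
W(x)=e^{xA}\begin{pmatrix}e^{-x^2}&0\\0&e^{-2x^2}\end{pmatrix}e^{xA^*},\qquad A=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
This weight satisfies the equation in (F1) and the inequality (F2), with $q=x^2$, $\chi=x$, $d=0$, $U=xA$ and $K=e^{xA}\diag(1,2)e^{-xA}$. But $K$ is an entire function, bounded on $\R$, and not a polynomial.

\begin{theorem}
For the weight \eqref{eq:counter}, there is no normalization in which $\hA_n/\sqrt n$ converges.
\end{theorem}
\begin{proof}
Let $\eta_1=(\cos x,\sin x)^T$ and $\eta_2=(-\sin x,\cos x)^T$ be the columns of $e^{xA}$, so that
\[
\|p\|^2=\int\bigl(|p\eta_1|^2e^{-x^2}+|p\eta_2|^2e^{-2x^2}\bigr)\,dx.
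\]
We write $x=\sqrt n\,z$, and we let $u_1,u_2$ be given by \eqref{eq:u} with $\alpha=2$, $c_1=1$ and $c_2=2$. Then $u_2(t)-u_1(t)\to\frac12\log2$ as $t\to\infty$.

Since $e^{-2x^2}I\le W\le e^{-x^2}I$, the bound in Proposition \ref{prop:growth}(a) holds. It gives $|\hA_i|+|\hB_i|\le C\sqrt n$ for $i\le n$, and also $\prod_{i\le n}|\det(\hA_i/\sqrt i)|\ge e^{-Cn}$. If $|x|/\sqrt n$ is large enough, induction in \eqref{eq:rec} shows that for $1\le i\le n$
\begin{equation}\label{eq:product}
\hP_i(x)=x\hA_i^{-1}(I+\Delta_i)\hP_{i-1}(x),\qquad|\Delta_i|\le C\sqrt n/|x|,
\end{equation}
and that $|\hP_{i-1}(x)\hP_i(x)^{-1}|\le1$.

Fix a large $t$ and a point $x_0\in\C$. Choose $x_n\in x_0+2\pi\mathbb Z$ with $x_n/\sqrt n\to t$. We claim that
\begin{equation}\label{eq:slowdir}
|\hP_n(x_n)\eta_1(x_0)|\le e^{nu_1(t)+o(n)},\qquad|\hP_n(x_n)|\ge e^{nu_2(t)+o(n)}.
\end{equation}

For the first bound, let $p$ be a row of $\hP_n$. We repeat the proof of \eqref{eq:BW} for $\log|p\eta_1|-nu_1$ in the domain $\{|z|<a\}\setminus[-b_1,b_1]$. On the boundary this function is at most $Cn+a\sqrt n$, with $C$ independent of $a$. The harmonic measure of the circle $|z|=a$ tends to zero as $a\to\infty$, and the bound follows.

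For the second bound, let $l=\lceil n/\sqrt{\log n}\,\rceil$, and let $\widetilde\eta_2$ be the Taylor polynomial of $\eta_2$ of degree $l-1$. Take $\varphi$ of degree $n-l$ as in the proof of Proposition \ref{prop:growth}(c), with $j=2$, and put $p=\varphi\,\widetilde\eta_2^{\,T}$. We have $|\widetilde\eta_2-\eta_2|\le2e^{|\im x|}|x|^l/l!$, and $n^l/l!^2$ decays faster than any exponential in $n$. Since $\eta_2^T\eta_1=0$, it follows that
\[
\|p\|\le e^{o(n)},\qquad|p(x_n)|\ge e^{nu_2(t)+o(n)}.
\]
Expanding $p$ in $\hP_0,\dots,\hP_n$ gives $|p(x_n)|\le\sqrt{n+1}\,\|p\|\,|\hP_n(x_n)|$. This proves \eqref{eq:slowdir}.

Suppose now that $\hA_n/\sqrt n$ converges. The bound on the determinants shows that the limit is invertible. Let $X$ be its inverse and $\mu$ the spectral radius of $X$, and put $\epsilon=1/10$. There are $\delta>0$ and a nonempty open complex cone $\mathcal O\subset\C^2$ such that, whenever $|X_i-X|<\delta$ for all $i$,
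\begin{equation}\label{eq:cone}
|X_k\cdots X_1|\le C(\mu e^{\epsilon})^k,\qquad|X_k\cdots X_1\eta|\ge C^{-1}(\mu e^{-\epsilon})^k|\eta|\quad(\eta\in\mathcal O).
\end{equation}
Indeed, if the eigenvalues of $X$ have the same modulus, we take $\mathcal O=\C^2\setminus\{0\}$ and a norm adapted to $X$. Otherwise we take a narrow invariant cone around the dominant eigenvector.

Choose $i_0$ and $t$ so large that $u_2(t)-u_1(t)>2\epsilon$, and that at $x=x_n$ the matrices $\sqrt i\,\hA_i^{-1}(I+\Delta_i)$ in \eqref{eq:product} are within $\delta$ of $X$ for $i_0<i\le n$. As $x_0$ varies in $\C$, the vector $\eta_1(x_0)$ takes all complex directions but two. So we can choose $x_0$ with $\kappa_{i_0}\eta_1(x_0)\in\mathcal O$. Since $x_n^{-i_0}\hP_{i_0}(x_n)\to\kappa_{i_0}$, formulas \eqref{eq:product} and \eqref{eq:cone} give
\[
|\hP_n(x_n)\eta_1(x_0)|\ge C^{-1}e^{-2\epsilon n}\,|\hP_n(x_n)|
\]
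for large $n$. This contradicts \eqref{eq:slowdir}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alves} V. Alves, Asymptotics of matrix orthogonal polynomials with non-scalar varying exponential weights, arXiv:2611.12262.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BI} P. Bleher and A. Its, Semiclassical asymptotics of orthogonal polynomials, Riemann--Hilbert problem, and universality in the matrix model, \emph{Ann. of Math.} 150 (1999), 185--266.

\bibitem{BCD} J. Borrego, M. Castro and A. J. Dur\'an, Orthogonal matrix polynomials satisfying differential equations with recurrence coefficients having non-scalar limits, \emph{Integral Transforms Spec. Funct.} 23 (2012), 685--700.

\bibitem{BFM} A. Branquinho, A. Foulqui\'e-Moreno and M. Ma\~nas, Matrix biorthogonal polynomials: eigenvalue problems and non-Abelian discrete Painlev\'e equations, \emph{J. Math. Anal. Appl.} 494 (2021), 124605.

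\bibitem{CM} G. A. Cassatella-Contra and M. Ma\~nas, Riemann--Hilbert problems, matrix orthogonal polynomials and discrete matrix equations with singularity confinement, \emph{Stud. Appl. Math.} 128 (2012), 252--274.

\bibitem{CI} Y. Chen and M. E. H. Ismail, Ladder operators and differential equations for orthogonal polynomials, \emph{J. Phys. A} 30 (1997), 7817--7829.

\bibitem{CGR} S. Clark, F. Gesztesy and W. Renger, Trace formulas and Borg-type theorems for matrix-valued Jacobi and Dirac finite difference operators, \emph{J. Differential Equations} 219 (2005), 144--182.

\bibitem{DPS} D. Damanik, A. Pushnitski and B. Simon, The analytic theory of matrix orthogonal polynomials, \emph{Surv. Approx. Theory} 4 (2008), 1--85.

\bibitem{DER} A. Dea\~no, B. Eijsvoogel and P. Rom\'an, Ladder relations for a class of matrix valued orthogonal polynomials, \emph{Stud. Appl. Math.} 146 (2021), 463--497.

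\bibitem{DKR} A. Dea\~no, A. B. J. Kuijlaars and P. Rom\'an, Asymptotics of matrix valued orthogonal polynomials on $[-1,1]$, \emph{Adv. Math.} 423 (2023), 109043.

\bibitem{DR} A. Dea\~no and P. Rom\'an, Asymptotics of matrix orthogonal polynomials on the real line, arXiv:2508.04908.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T-R McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, \emph{Comm. Pure Appl. Math.} 52 (1999), 1491--1552.

\bibitem{DD} S. Delvaux and H. Dette, Zeros and ratio asymptotics for matrix orthogonal polynomials, \emph{J. Anal. Math.} 118 (2012), 657--690.

\bibitem{DDV} A. J. Dur\'an and E. Daneri-Vias, Ratio asymptotics for orthogonal matrix polynomials with unbounded recurrence coefficients, \emph{J. Approx. Theory} 110 (2001), 1--17.

\bibitem{DI} A. J. Dur\'an and M. E. H. Ismail, Differential coefficients of orthogonal matrix polynomials, \emph{J. Comput. Appl. Math.} 190 (2006), 424--436.

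\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} 147 (1992), 395--430.

\bibitem{Freud} G. Freud, On the coefficients in the recursion formulae of orthogonal polynomials, \emph{Proc. Roy. Irish Acad. Sect. A} 76 (1976), 1--6.

\bibitem{GIM} F. A. Gr\"unbaum, M. D. de la Iglesia and A. Mart\'inez-Finkelshtein, Properties of matrix orthogonal polynomials via their Riemann--Hilbert characterization, \emph{SIGMA} 7 (2011), 098.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Lahiry} S. Lahiry, Matrix Szeg\H{o} function and matrix orthogonal polynomials for multiple cuts, arXiv:2608.11043.

\bibitem{LL} E. Levin and D. S. Lubinsky, \emph{Orthogonal Polynomials for Exponential Weights}, Springer, 2001.

\bibitem{LMS} D. S. Lubinsky, H. N. Mhaskar and E. B. Saff, A proof of Freud's conjecture for exponential weights, \emph{Constr. Approx.} 4 (1988), 65--83.

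\bibitem{Magnus} A. P. Magnus, On Freud's equations for exponential weights, \emph{J. Approx. Theory} 46 (1986), 65--99.

\bibitem{MS} H. N. Mhaskar and E. B. Saff, Extremal problems for polynomials with exponential weights, \emph{Trans. Amer. Math. Soc.} 285 (1984), 203--234.

\bibitem{OS} A. Ostrowski and H. Schneider, Some theorems on the inertia of general matrices, \emph{J. Math. Anal. Appl.} 4 (1962), 72--84.

\bibitem{Rakhmanov} E. A. Rakhmanov, On asymptotic properties of polynomials orthogonal on the real axis, \emph{Math. USSR Sb.} 47 (1984), 155--193.

\bibitem{Remling} C. Remling, The absolutely continuous spectrum of Jacobi matrices, \emph{Ann. of Math.} 174 (2011), 125--171.

\end{thebibliography}

\end{document}
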